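\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}{\mathfrak}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\widetilde{p}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Fiberings of manifolds with local symmetry]{A short proof of the
fibering theorem for Riemannian manifolds with local symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed Riemannian manifold. Van Limbeek proved that a finite cover
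of $M$ fibers over a locally homogeneous space, compatibly with local
isometries, if $\Isom(\tM)$ has a noncompact Levi subgroup or is noncompact with
finitely many components. We give a short proof. The bundle map is a single
center of mass, and the base comes from one elementary fact about maximal
subgroups containing a lattice. We use no harmonic maps, no equivariant
embeddings, and none of the structure theorems for lattices on which the
original proof rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The isometry group of a closed Riemannian manifold $M$ can be a poor record of
its symmetry. A hyperbolic manifold looks the same near any two points, but most
of these local isometries become global only on the universal cover $\tM$. One
therefore studies the Lie group $G:=\Isom(\tM)$, which contains the deck group
$\Gamma:=\pi_1(M)$. Compact groups act on too many manifolds to allow a
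classification, and this leaves the following question about the identity
component $G^0$.

\begin{prob}\label{prob}
What structure does noncompactness of $G^0$ impose on $M$?
\end{prob}

Eberlein \cite{Eb} settled Problem \ref{prob} in nonpositive curvature, and Farb
and Weinberger \cite{FW} settled it for aspherical manifolds. Frankel \cite{Fr}
made no assumption on the topology, but required $G^0$ to be semisimple with
finite center and no compact factors. Van Limbeek \cite{vL} then proved a theorem
that needs neither kind of hypothesis. How \cite{How} later gave a shorter
argument for the special case of locally homogeneous $M$, where the bundle map is
a coset projection. Our goal is a simple proof of van Limbeek's theorem in full.

To state it, write $G^0=RS$ for the Levi decomposition. Here $R$ is the
\emph{radical}, the largest connected solvable normal subgroup, and $S$ is a
connected semisimple subgroup.

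\begin{dfn}[\cite{vL}]\label{dfn}
Let $X$ be a simply connected homogeneous Riemannian manifold and $B$ a manifold
with Riemannian universal cover $X$. A smooth fiber bundle $p:M\to B$ is
\emph{locally equivariant} if it has a lift $\tp:\tM\to X$ satisfying
\[
\tp(hx)=\varphi(h)\,\tp(x)\qquad(h\in H,\ x\in\tM)
\]
for some closed subgroup $H\subseteq G$ containing $\pi_1(M)$ and some smooth
homomorphism $\varphi:H\to\Isom(X)$ with transitive image. If a finite cover of
$M$ admits such a bundle, then $M$ \emph{virtually fibers locally equivariantly}
over $B$.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.3]{vL}}]\label{thm:main}
For every closed Riemannian manifold $M$, at least one of the following holds:
\begin{enumerate}[(i)]
\item $G^0$ is compact;
\item $S$ is compact and $G$ has infinitely many components;
\item $M$ virtually fibers locally equivariantly over a locally homogeneous space
of positive dimension.
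\end{enumerate}
\end{thm}

This is immediate from the next theorem, which identifies the base.

\begin{thm}[{\cite[Theorem 1.7]{vL}}]\label{thm:expl}
Suppose that $G^0$ is noncompact.
\begin{enumerate}[(i)]
\item If $S$ is noncompact, then $M$ virtually fibers locally equivariantly over
a locally symmetric space of noncompact type and positive dimension.
\item If $S$ is compact and $G$ has finitely many components, then $M$ virtually
fibers locally equivariantly over a nilmanifold of positive dimension.
\end{enumerate}
\end{thm}

Our proof shows that one can take $H=G$ in (i), and a flat torus as the base in
(ii).

\subsubsection*{Outline of proof}
In \cite{vL} the base is found using theorems of Auslander, Borel, Malcev and
Mostow on lattices. In case (i) the map comes from the existence and uniqueness
of harmonic maps together with Frankel's energy estimate. In case (ii) it is
either an average, or a limit along an increasing sequence of lattices which is
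then smoothed using an equivariant embedding theorem. We replace all of this by
two arguments, each of which serves both cases.

The first produces the map. For a bump function $c$ on $\tM$ and a point $o\in X$,
we let $\tp(x)$ be the center of mass of the orbit $\varphi(H)o$, where
$\varphi(h)o$ has weight $c(h^{-1}x)$. This map is smooth and equivariant by
construction, and equivariance makes it a submersion. The second produces the
base, by way of the following statement.

\begin{thm}\label{thm:max}
Let $\Gamma$ be a cocompact lattice in a nontrivial connected Lie group $H$. Among
the proper closed subgroups of $H$ containing $\Gamma$, let $L$ have the largest
dimension. Then $L$ contains the radical of $H$ or the commutator subgroup
$[H,H]$.
\end{thm}

Theorem \ref{thm:max} is a close relative of the theorems of Auslander \cite{Au}
and Mostow \cite{Mo}; see \cite{Ge} for their history. Its advantage is that it
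has a direct proof of about a page, because maximality reduces everything to a
single abelian normal subgroup. Beyond basic Lie theory and Riemannian geometry,
the only result we quote is Selberg's lemma.

The individual devices are classical. Centers of mass go back to Cartan (see
\cite{Ka}), and they appear in \cite{Fr,FW,vL} as a means of averaging a given
map. They are combined with the implicit function theorem and Ehresmann's theorem
in another setting in \cite[Section 3]{AMTW}. Weighting by a bump function is
standard for proper actions. For groups with finitely many components, equivariant
maps of the kind we need also follow from Abels' global slice theorem \cite{Ab},
which we do not use. The proof of Theorem \ref{thm:max} imitates Galois' analysis
of primitive solvable permutation groups, and its last step is the commutator
contraction of Zassenhaus and Auslander (see \cite[Chapter VIII]{Ra}). Lemma
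\ref{lem:poly} is a familiar easy case of Borel density \cite{Bo,Fu}.

Section \ref{sec:prelim} collects the background, Section \ref{sec:max} proves
Theorem \ref{thm:max}, and Section \ref{sec:fib} proves Theorem \ref{thm:expl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lie theory}
Lie groups are second countable, and their Lie algebras are denoted by the
corresponding German letters. We write $[x,y]=xyx^{-1}y^{-1}$ and
$e^\xi=\exp\xi$.

\subsubsection*{Cocompact lattices}
A \emph{cocompact lattice} in a Lie group $H$ is a discrete subgroup $\Gamma$ with
$H/\Gamma$ compact. We use three basic facts (see \cite[Chapter I]{Ra}).
\begin{itemize}
\item If $L\supseteq\Gamma$ is a closed subgroup, then $\Gamma$ is cocompact in
$L$. Also $\Gamma\cap L^0$ is cocompact in $L^0$, since the $L^0$-orbits in
$L/\Gamma$ are open and hence closed.
\item $H$ is unimodular, that is, $|\det\Ad h|=1$ for all $h\in H$.
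\item If $H$ is connected, then $\Gamma$ is finitely generated, being a quotient
of the fundamental group of the closed manifold $H/\Gamma$.
\end{itemize}
We also use \emph{Selberg's lemma} \cite{Al}: a finitely generated subgroup of
$\mathrm{GL}_n(\R)$ has a torsion-free subgroup of finite index.

Call a closed subgroup $L\subseteq H$ \emph{thick} if $H/L$ is compact and
$\Ad L$ acts on $\fr h/\fr l$ with determinants $\pm1$. A closed subgroup $L$
containing a cocompact lattice is thick, because $H$ and $L$ are both unimodular.
If $L$ is thick and $C\subseteq L$ is closed and normal in $H$, then $L/C$ is
thick in $H/C$.

\begin{lem}\label{lem:poly}
Let $L$ be a thick subgroup of $H$, and let $\xi\in\fr h$ be such that $\ad\xi$ is
nilpotent. Then
\begin{enumerate}[(a)]
\item $[\xi,\fr l]\subseteq\fr l$, and
\item $\ad\xi$ commutes with every $T\in\End(\fr h)$ that commutes with $\Ad L$.
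\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be a tensor over $\fr h$ that is fixed up to sign by $L$. Its $H$-orbit is
bounded because $H/L$ is compact. So the polynomial $t\mapsto e^{t\xi}\cdot w$ is
bounded, hence constant. For (b), take $w=T$. For (a), take $w$ to be the pullback
to $\fr h$ of a nonzero alternating form of top degree on $\fr h/\fr l$. Then
$\Ad e^{t\xi}$ preserves the kernel of $w$, which is $\fr l$.
\end{proof}

\subsubsection*{Semisimple Lie algebras}
The following facts can be found in \cite{He}. A real semisimple Lie algebra
splits as $\fr s=\fr s_c\oplus\fr s_n$, where $\fr s_c$ is the sum of its compact
simple ideals and $\fr s_n$ is the sum of the others. A connected group with Lie
algebra $\fr s$ is compact if and only if $\fr s_n=0$. The group
$\Aut(\fr s)=\Aut(\fr s_c)\times\Aut(\fr s_n)$ has Lie algebra $\ad\fr s$, and its
first factor is compact. The Cartan involutions of $\fr s_n$ form a symmetric
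space of noncompact type. The group $\Aut(\fr s_n)$ acts on this space properly
and isometrically, and its identity component acts transitively.

Finally, $\fr s_n$ is spanned by its $\ad$-nilpotent elements. Indeed, their span
is invariant under automorphisms, so it is an ideal, and it contains a restricted
root vector of each simple factor.

\subsection{Riemannian geometry}
All manifolds under study are connected. By the Myers--Steenrod theorem,
$G=\Isom(\tM)$ is a Lie group acting smoothly and properly on $\tM$. The deck group
$\Gamma$ is finitely generated and is a cocompact lattice in $G$. To see the
latter, choose a compact set $K$ with $\Gamma K=\tM$ and a point $x\in\tM$. Then
$\{g\in G: gx\in K\}$ is compact and meets every coset $\Gamma g$.

A \emph{Hadamard manifold} is a complete simply connected manifold $X$ of
nonpositive curvature. Its squared distance function is smooth on $X\times X$, and
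the Hessian of $d(\cdot,z)^2$ is at least twice the metric \cite{Ka}. We also use
\emph{Ehresmann's theorem}: a proper surjective submersion is a smooth fiber
bundle.

\section{Maximal subgroups containing a lattice}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Suppose that $L$ does not contain the radical, and let
$C:=\bigcap_{h\in H}hLh^{-1}$. We will show that $H/C$ is abelian, which gives
$[H,H]\subseteq C\subseteq L$.

Replace $H$ and $L$ by $H/C$ and $L/C$. Now $L$ is thick, contains no nontrivial
normal subgroup of $H$, and lies in no proper closed subgroup of larger dimension.
The radical of $H$ is still nontrivial, so $\fr h$ has a nonzero abelian ideal. Let
$\fr a$ be one of least dimension, and set $A:=\exp\fr a$. This is an abelian normal
subgroup. For $\xi\in\fr a$ we have $(\ad\xi)^2=0$, so Lemma \ref{lem:poly} applies
to $\xi$.

Since $A\not\subseteq L$, the closure of $AL$ has larger dimension than $L$. Hence
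$AL$ is dense in $H$. A closed subgroup normalized by $A$ and $L$ is therefore
normal in $H$, and so
\begin{equation}\label{eq:core}
\text{every closed subgroup of $L$ normalized by $A$ and $L$ is trivial.}
\end{equation}
It suffices to prove that $L$ is trivial, for then $H=\overline A$ is abelian.

\smallskip
\emph{Step 1 ($L$ is discrete).} By Lemma \ref{lem:poly}(a), $A$ normalizes $L^0$.
So $L^0$ is trivial by \eqref{eq:core}. Thus $L$ is a cocompact lattice in $H$, and
in particular it is finitely generated.

\smallskip
\emph{Step 2 ($L$ has trivial center).} Let $z$ be central in $L$ and let
$\xi\in\fr a$. By Lemma \ref{lem:poly}(b), $\Ad z$ commutes with $\ad\xi$. This says
that $\Ad(z)\xi-\xi$ lies in the center $\fr z$ of $\fr h$. The ideal
$\fr a\cap\fr z$ is either $0$ or $\fr a$, and in both cases it follows that
$\Ad(z)\xi=\xi$. So $A$ centralizes the center of $L$, which is then trivial by
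\eqref{eq:core}.

\smallskip
\emph{Step 3 ($L$ is trivial).} Fix a norm on $\fr h$, and put $|u|:=\|\log u\|$ for
$u$ near $1$. The commutator $[u,v]$ is smooth in $(u,v)$ and is trivial if $u$ or
$v$ is, so $|[u,v]|=O(|u||v|)$. Hence there is a small open ball
$U=\{|u|<\varepsilon\}$ such that
\begin{equation}\label{eq:U}
|[u,v]|\le\tfrac12|v|\quad\text{and}\quad\|\Ad u-\Ad[u,v]\|\le\tfrac12
\qquad(u,v\in U).
\end{equation}

We claim that $L\cap AU$ generates $L$. Let $L_1$ be the subgroup it generates.
Since $AL$ is dense and $AL\cap AU\subseteq AL_1$, the closure of the group $AL_1$
contains the open set $AU$, so it is all of $H$. For any $l\in L$, the open set
$U^{-1}l$ therefore meets $AL_1$. Thus $ll_1^{-1}\in UA=AU$ for some $l_1\in L_1$,
and so $l\in L_1$. This proves the claim. By Step 1, some finite set
$\Sigma\subseteq L\cap AU$ generates $L$.

Suppose that $L$ is nontrivial, and choose $x_0\in\Sigma$ with $x_0\neq1$. By Step
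2 we can successively choose $\gamma_k\in\Sigma$ such that
$x_{k+1}:=[\gamma_k,x_k]\neq1$. We will show that $x_k\to1$, contradicting Step 1.

Write each element of $\Sigma$ once and for all as $e^\xi u$ with $\xi\in\fr a$ and
$u\in U$. Let $\gamma_k=e^{\xi_k}u_k$ and $x_0=e^{\eta_0}v_0$ be these expressions.
Moving the elements of the abelian normal subgroup $A$ to the left in each
commutator gives $x_k=e^{\eta_k}v_k$, where
\begin{align*}
v_{k+1}&=[u_k,v_k],\\
\eta_{k+1}&=\bigl(1-\Ad(u_kv_ku_k^{-1})\bigr)\xi_k
           +\bigl(\Ad u_k-\Ad[u_k,v_k]\bigr)\eta_k .
\end{align*}
By \eqref{eq:U}, the $v_k$ stay in $U$ and tend to $1$. As $(\xi_k,u_k)$ takes
finitely many values, the first term in $\eta_{k+1}$ tends to $0$. By \eqref{eq:U}
again, $\|\eta_{k+1}\|\le\frac12\|\eta_k\|+o(1)$. Hence $\eta_k\to0$ and
$x_k\to1$.
\end{proof}

The cocompact case of Auslander's theorem \cite{Au} follows by induction.

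\begin{cor}\label{cor:aus}
If $\Gamma$ is a cocompact lattice in a connected Lie group $H$ with radical $R$,
then $\overline{\Gamma R}^{\,0}$ is solvable.
\end{cor}

\begin{proof}
We induct on $\dim H$, and may assume that $H$ is nontrivial. Let $P$ be the
identity component of a proper closed subgroup containing $\Gamma$, and let $N$ be
a connected solvable normal subgroup of $P$. Then $\Gamma\cap P$ is cocompact in
$P$, and $N$ lies in the radical of $P$. By induction, every connected subgroup of
$\overline{(\Gamma\cap P)N}$ is solvable.

If $\Gamma R$ is not dense, take $P=\overline{\Gamma R}^{\,0}$ and $N=R$. Since $P$
is open in $\overline{\Gamma R}$, the group $(\Gamma\cap P)R=\Gamma R\cap P$ is dense
in $P$. So $P$ is solvable.

If $\Gamma R$ is dense, the subgroup $L$ of Theorem \ref{thm:max} cannot contain
$R$, so it contains the connected group $[H,H]$. Take $P=L^0$ and $N=[H,R]$. Since
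$R$ is central modulo $N$, the commutator of two elements of $\Gamma R$ lies in
$[\Gamma,\Gamma]N\subseteq(\Gamma\cap P)N$. By density,
$[H,H]\subseteq\overline{(\Gamma\cap P)N}$. So $[H,H]$ is solvable, and hence so is
$H$.
\end{proof}

\section{Construction of locally equivariant fiberings}\label{sec:fib}

We return to the notation $G=\Isom(\tM)$, $G^0=RS$ and $\Gamma=\pi_1(M)$, and we set
$\Gamma_0:=\Gamma\cap G^0$. This is a cocompact lattice in $G^0$. The geometric part
of both cases of Theorem \ref{thm:expl} is the following lemma.

\begin{lem}\label{lem:fib}
Let $H\subseteq G$ be a closed subgroup containing a finite index subgroup $\Gamma'$
of $\Gamma$. Let $X$ be a Hadamard manifold and $\varphi:H\to\Isom(X)$ a smooth
homomorphism with transitive image. If $\varphi(\Gamma')$ acts freely and properly
discontinuously on $X$, then there is a locally equivariant fiber bundle
\[
p:\Gamma'\backslash\tM\longrightarrow\varphi(\Gamma')\backslash X .
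\]
\end{lem}

\begin{proof}
Fix $o\in X$ and a left Haar measure $dh$ on $H$. Choose a smooth compactly
supported function $c\ge0$ on $\tM$ that is positive somewhere on each
$\Gamma'$-orbit. For $x\in\tM$ and $y\in X$, set
\[
D(x,y):=\int_H c(h^{-1}x)\,d\bigl(y,\varphi(h)o\bigr)^2\,dh .
\]
Since $H$ acts properly, only a compact set of $h$ contributes as $x$ ranges over a
compact set. So $D$ is smooth. Left invariance of $dh$ gives
\begin{equation}\label{eq:inv}
D(gx,\varphi(g)y)=D(x,y)\qquad(g\in H).
\end{equation}
The Hessian of $D(x,\cdot)$ is at least $2m(x)$ times the metric, where
$m(x):=\int_Hc(h^{-1}x)\,dh>0$. Hence $D(x,\cdot)$ is proper and strictly convex, and
it has a unique critical point $\tp(x)$, which is nondegenerate. The map
$\tp:\tM\to X$ is smooth by the implicit function theorem, and it is
$\varphi$-equivariant by \eqref{eq:inv}.

For each $x$, the map $h\mapsto\tp(hx)=\varphi(h)\tp(x)$ is an orbit map of a
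transitive action, so it is a surjective submersion $H\to X$. Therefore $\tp$ is a
surjective submersion, and so is the induced map $p$. Since $\Gamma'\backslash\tM$
is compact, $p$ is a fiber bundle by Ehresmann's theorem.
\end{proof}

It remains to find $H$, $X$ and $\varphi$.

\subsection*{Proof of Theorem \ref{thm:expl}(i)}
The subgroup $R$ is characteristic in $G^0$, hence normal in $G$. The Lie algebra
$\fr s=\fr s_c\oplus\fr s_n$ of $G/R$ is isomorphic to that of $S$, so
$\fr s_n\neq0$. Let $X$ be the symmetric space of $\fr s_n$, and let
\[
\varphi:G\longrightarrow\Aut(\fr s_n)
\]
be given by the adjoint action. Then $G$ acts on $X$ isometrically and transitively.
We claim that $\varphi(\Gamma)$ is discrete.

Let $E:=\overline{\Gamma_0R}/R$, a thick subgroup of $G^0/R$. Its Lie algebra $\fr e$
is solvable by Corollary \ref{cor:aus}. Since $\fr s_n$ is spanned by $\ad$-nilpotent
elements, Lemma \ref{lem:poly}(a) gives
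$[\fr s_n,\fr e]\subseteq\fr e\cap\fr s_n$. So $\fr e\cap\fr s_n$ is a solvable ideal
of $\fr s_n$, and it vanishes. Thus $\fr e$ centralizes $\fr s_n$, that is,
$\fr e\subseteq\fr s_c$.

Now let $F$ be the normalizer of $E$ in $G/R$. It is closed and contains the image of
$\Gamma$. Let $\eta\in\fr f$ and $g\in E$. The curve $t\mapsto[e^{t\eta},g]$ lies in
$E$, so $\eta-\Ad(g)\eta\in\fr e\subseteq\fr s_c$. Hence the $\fr s_n$-component
$\eta_n$ of $\eta$ is fixed by $\Ad E$. Lemma \ref{lem:poly}(b) with $T=\ad\eta_n$
shows that $\eta_n$ is central in $\fr s_n$, so $\eta_n=0$. Therefore
$\fr f\subseteq\fr s_c$.

The homomorphism $\Ad:G/R\to\Aut(\fr s)$ is a local isomorphism. Its kernel
centralizes $G^0/R$, so it lies in $F$. Hence $\Ad F$ is a closed subgroup of
$\Aut(\fr s_c)\times\Aut(\fr s_n)$ with Lie algebra contained in $\ad\fr s_c$. As
$\Aut(\fr s_c)$ is compact, the projection of $\Ad F$ to $\Aut(\fr s_n)$ is closed and
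has zero Lie algebra. This projection is therefore discrete, and it contains
$\varphi(\Gamma)$. The claim follows.

By Selberg's lemma, $\Gamma$ has a finite index subgroup $\Gamma'$ with
$\varphi(\Gamma')$ torsion-free. Being discrete and torsion-free, $\varphi(\Gamma')$
acts freely and properly discontinuously on $X$. Now apply Lemma \ref{lem:fib} with
$H=G$. \qed

\subsection*{Proof of Theorem \ref{thm:expl}(ii)}
Consider the closed connected solvable subgroups of $G$ that contain a finite index
subgroup of $\Gamma$. One such subgroup is $\overline{\Gamma_0R}^{\,0}$. Indeed, it is
solvable by Corollary \ref{cor:aus}, it has finite index in $\overline{\Gamma_0R}$
because $G^0/R$ is compact, and $\Gamma_0$ has finite index in $\Gamma$ because $G$
has finitely many components.

Let $H$ be such a subgroup of least dimension, and set $\Gamma':=\Gamma\cap H$. Then
$\Gamma'$ is a cocompact lattice in $G$, and hence in $H$. It is infinite since $G$
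is noncompact, so $H$ is nontrivial. Let $L\subsetneq H$ be as in Theorem
\ref{thm:max} for the lattice $\Gamma'$. Since $H$ is its own radical, $L^0$ contains
$[H,H]$. Moreover $L/L^0$ is infinite, as otherwise $L^0$ would contradict the
minimality of $H$.

Thus $H/L^0$ is a connected abelian Lie group containing the infinite discrete
subgroup $L/L^0$. It follows that $H/L^0\cong\R^n\times T$ with $T$ compact and
$n\ge1$. Let $\varphi:H\to\R^n$ be the projection, acting on $X=\R^n$ by
translations. Since $T$ is compact, $\varphi(L)$ is discrete, and so is its subgroup
$\varphi(\Gamma')$. Lemma \ref{lem:fib} gives a locally equivariant fibering of
$\Gamma'\backslash\tM$ over $\R^n/\varphi(\Gamma')$. This base is compact, so it is a
flat torus, and in particular a nilmanifold. \qed

\medskip
This completes the proof of Theorems \ref{thm:main} and \ref{thm:expl}.

\begin{rmk}
In one subcase, the proof in \cite{vL} yields a possibly larger base, covered by a
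simply connected nilpotent group $N$ with a surjection $\varphi:H\to N$. The theorem
does not require this, but the weights of Lemma \ref{lem:fib} produce that fibering
too. Let $Z$ be the center of $N$, a vector group. By induction on the nilpotency
class there is a smooth equivariant map $q:\tM\to N/Z$. Since $N\to N/Z$ is a trivial
bundle, $q$ has a smooth lift $u:\tM\to N$. The points $\varphi(h)u(h^{-1}x)$ all lie
in the coset $q(x)$, which is an affine space over $Z$. Let $\tp(x)$ be their mean
for the probability measure $m(x)^{-1}c(h^{-1}x)\,dh$. Left translations are affine
maps between cosets of $Z$, so $\tp$ is smooth and equivariant. The last paragraph of
the proof of Lemma \ref{lem:fib} then applies unchanged.
\end{rmk}

\end{document}
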